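\documentclass[aps,prd,onecolumn,notitlepage,amsmath,amssymb]{revtex4-1}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\Res}{\operatorname*{Res}}

\begin{document}

\title{Gluon polarization tensor to all orders in a weak magnetic field:\\
Borel summation, sharp expansion scale and exact dispersion properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the weak field series of the one-loop gluon polarization tensor at
all momenta below the pair threshold, on and off the light cone. We prove
that its Borel sum is the exact tensor for every field strength, and we
bound the error of every truncation explicitly. The expansion parameter is
$|q_fB|/R$, where $R$ is an elementary function of the momentum and of the
quark mass $m_f$. We derive the large order behavior of the coefficients,
which shows that $R$ cannot be improved. For real gluons, $R$ decreases from
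$\pi m_f^2$ at zero momentum to $2m_f^2$ at threshold. We also prove, for
fields and momenta up to an exponentially large scale, that no mode has a
massive solution below threshold and that each propagating mode has exactly
one branch there, which is strictly increasing. In contrast, a spurious
massive solution appears at every finite order of the series.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Non-central heavy-ion collisions produce magnetic fields that are intense at
first and then decay rapidly~\cite{HattoriRev}. Gluons feel these fields
through virtual quarks. As the field decays, it becomes natural to expand
the gluon polarization tensor in powers of its strength, and one needs to
know how accurate this expansion is.

Ayala {\it et al.}~\cite{Ayala} computed the ${\cal O}(B^2)$ term and showed
that it is transverse. From a numerical comparison with the unexpanded
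tensor~\cite{polgen}, they concluded that a massive solution of the
truncated dispersion equation is spurious, and that the approximation is
otherwise good for small $|q_fB|/m_f^2$.

Up to a color factor, the same tensor describes photons. It is known as a
double integral~\cite{BS,Tsai} and as a sum over Landau
levels~\cite{Shabad,HI}. The closest earlier work on its expansion is that
of Karbstein~\cite{Karbstein}, who gave the formal series to all orders at
arbitrary momentum and inferred conditions of validity from the scaling of
successive terms. That analysis does not bound the remainder or sum the
series. Factorial divergence and Borel summability are well known at zero
momentum, where the Heisenberg--Euler Lagrangian applies~\cite{Dunne}. At
finite transverse momentum, however, the poles of the proper time integrand
become essential singularities, and the zero momentum argument is no longer
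available.

The dispersion curves have also been studied extensively. Birefringence and
the flattening of the curves near threshold are classical
results~\cite{Adler,Shabad}, and causality and unitarity impose general
constraints~\cite{SU,Creminelli}. In the recent analysis of
Ref.~\cite{Villalba}, monotonicity of the curves enters as a hypothesis,
supported by the trend of explicit one-loop calculations.

In this work we treat both problems with the full momentum dependence. We
sum the series and bound its remainder, Eqs.~(\ref{borel})
and~(\ref{bound}). We then show that the scale in this bound is optimal,
Eqs.~(\ref{largeA})--(\ref{radius}). Finally, we prove uniqueness and
monotonicity of the exact one-loop dispersion curves. To our knowledge these
results are new. Writing the remainder of a Laplace integral as a contour
integral is an idea we take from Berry and Howls~\cite{BH}. The ingredient
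that makes it effective here is a sharp lower bound on the complex proper
time exponent, Eq.~(\ref{key}).

Section~\ref{secII} recalls the exact tensor and gives the properties of its
exponent. Section~\ref{secIII} treats the weak field series, and
Sec.~\ref{secIV} the dispersion relation and the polarization of real
gluons. We conclude in Sec.~\ref{concl}. Two longer derivations are given in
the appendices.

\section{Quark loop at complex proper time}\label{secII}

\subsection{Notation}

The field is constant and points along the third axis, and the temperature
and density vanish. We consider one flavor of mass $m=m_f>0$ and write
\begin{equation}
b=|q_fB|,\qquad u=p_0^2-p_3^2,\qquad t=p_1^2+p_2^2,\qquad p^2=u-t,\qquad
\kappa=\frac{g^2}{16\pi^2}.
\end{equation}
For photons, $\kappa$ is replaced by $e^2/8\pi^2$. The integration variables
are $z$, which is $b$ times the proper time, and $0<y<1$. We also use
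\begin{gather}
z_1=yz,\qquad z_2=(1-y)z,\qquad \nu=1-2y,\qquad w=1-\nu^2,\qquad
\phi=m^2-\tfrac14wp^2,\nonumber\\
M_0=m^2-\tfrac14u,\qquad M=m^2-\tfrac14wu=\nu^2m^2+wM_0,\qquad
\bar M=\min(m^2,M_0).
\end{gather}
In Secs.~\ref{secII} and~\ref{secIII} we assume $u<4m^2$, so that
$M\geq\bar M>0$.

\subsection{Exact one-loop tensor}

In the transverse basis of Ref.~\cite{Ayala}, the quark loop is
$\Pi^{\mu\nu}=\sum_jP_j{\cal P}_j^{\mu\nu}$, with
\begin{equation}
P_0=-p^2\chi_0,\qquad P_\parallel=t\chi_0-u\chi_1,\qquad
P_\perp=t\chi_2-u\chi_0 .
\label{Pj}
\end{equation}
Our starting point is the known representation~\cite{BS,Tsai}
\begin{equation}
\chi_i=\kappa\int_0^1dy\int_0^\infty dz
\left[K_i\,e^{-S/b}-\frac wz\,e^{-m^2z/b}\right],\qquad S=Mz+t\,h ,
\label{chi}
\end{equation}
renormalized at $p=0$, $B=0$, where
\begin{gather}
h=\frac{\sinh z_1\sinh z_2}{\sinh z}
=\frac{\cosh z-\cosh\nu z}{2\sinh z}=\frac1{\coth z_1+\coth z_2},
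\label{h}\\
K_0=\frac{y\sinh2z_2+(1-y)\sinh2z_1}{\sinh^2z},\qquad K_1=w\coth z,\qquad
K_2=\frac{4h}{\sinh^2z}.
\label{K}
\end{gather}
This is the expression of Ref.~\cite{Karbstein} after rotation of the proper
time contour, as in Eq.~(2.6) of Ref.~\cite{BK}. The functions $S$ and $K_i$
are odd in $z$, with $S=\phi z+{\cal O}(z^3)$ and $K_i=w/z+{\cal O}(z)$.
Gluon and ghost loops do not depend on $B$ at this order, and we omit them,
as does Ref.~\cite{Ayala}.

\subsection{Bounds on the exponent}

For real $z$, Eq.~(\ref{h}) shows that $S'\geq M$. In the strip
$|\Ima z|\leq\pi$ we have
\begin{equation}
|\Rea S|\geq M|\Rea z|,\qquad |\Ima S|\geq M|\Ima z| .
\label{ReIm}
\end{equation}
The first inequality holds because $\coth$ maps the right half plane into
itself. For the second, we use
\begin{equation}
h(x+i\pi)=\frac{\cosh x+\cosh\nu x\cos\pi\nu+i\sinh\nu x\sin\pi\nu}
{2\sinh x}.
\label{edge}
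\end{equation}
Thus the harmonic function $\Ima h$ is non-negative on both edges of
$0<\Ima z<\pi$. It is bounded at infinity. It is also bounded below near
$i\pi$, where $h=\cos^2(\pi\nu/2)/(z-i\pi)+{\cal O}(1)$. The minimum
principle then gives $\Ima h\geq0$, as required.

We now define $X\geq0$, $S_*$ and $R$ by
\begin{equation}
t=4M_0\sinh^2\frac X2,\qquad S_*=M_0\,(X+\sinh X+i\pi),\qquad
R=\min\left(\pi m^2,|S_*|\right).
\label{R}
\end{equation}
For $t>0$, $S_*$ is the value of $S$ at its saddle point $\nu=0$,
$z=z_*\equiv X+i\pi$. In Appendix~\ref{ApA} we prove that, for all real $x$,
\begin{equation}
|S(x\pm i\pi)|\geq R_\nu\equiv\nu^2\,\pi m^2+(1-\nu^2)\,|S_*|\geq R .
\label{key}
\end{equation}
We also show there that $|S_*|$ is a concave function of $(M_0,t)$, and that
\begin{equation}
|S_*|\leq\pi M_0+\frac{2t}\pi .
\label{tangent}
\end{equation}

By Eq.~(\ref{ReIm}), the only zero of $S$ in the strip is $z=0$. Hence
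$\tanh(z/4)/S$ is analytic there and vanishes at infinity. Since
$|\tanh(z/4)|=1$ on the edges, the maximum principle gives
$|S|\geq R_\nu|\tanh(z/4)|$.

For $0<\theta<\pi$, let $\Gamma_\theta$ be the pair of lines
$z=x\pm i\theta$, oriented counterclockwise. On these lines
$|\tanh(z/4)|\geq\tan(\theta/4)$ and $|\sinh z|\geq\sin\theta\cosh x$.
Therefore
\begin{equation}
|S|\geq\max\left(R_\nu\tan\frac\theta4,\,M|x|\right),\qquad
|K_i|\leq\frac4{\sin^3\theta}\qquad\text{on }\Gamma_\theta .
\label{onGamma}
\end{equation}

\section{Gluon polarization tensor to all orders}\label{secIII}

\subsection{Borel summation}

We cut Eq.~(\ref{chi}) off at $z=\epsilon$ and change variables to
$\sigma=S(z)$ in the first term and $\sigma=m^2z$ in the second. As
$\epsilon\to0$, the mismatch of the lower limits produces the zero field
result $\chi_{\rm vac}=-\kappa\int_0^1dy\,w\ln(\phi/m^2)$. We obtain
\begin{equation}
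\chi_i=\chi_{\rm vac}
+\kappa\int_0^\infty d\sigma\,e^{-\sigma/b}\,{\cal B}_i(\sigma),\qquad
{\cal B}_i(\sigma)=\int_0^1dy
\left[\frac{K_i}{S'}\bigg|_{z(\sigma)}-\frac w\sigma\right],
\label{borel}
\end{equation}
where ${\cal B}_i$ does not depend on $b$.

By Eq.~(\ref{ReIm}), for $\sigma>0$ the only solutions of $S^2=\sigma^2$ in
the strip are the real points $\pm z(\sigma)$. The function
$\sigma K_i/(S^2-\sigma^2)$ has the same residue at both, namely the value
of $K_i/2S'$ at $z(\sigma)$. Its residue at $z=0$ is $-w/\sigma$, and it
decays as $|\Rea z|\to\infty$. It follows that
\begin{equation}
{\cal B}_i(\sigma)=\int_0^1dy\oint_{\Gamma_\theta}\frac{dz}{2\pi i}\,
\frac{\sigma K_i}{S^2-\sigma^2}.
\label{contour}
\end{equation}
We may take $\theta$ arbitrarily close to $\pi$. Equations~(\ref{ReIm})
and~(\ref{onGamma}) then show that ${\cal B}_i$ is analytic in the union of
the disk $|\sigma|<R$ and the strip $|\Ima\sigma|<\pi\bar M$. In the disk,
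\begin{equation}
{\cal B}_i(\sigma)=\sum_{n\geq1}a_{i,n}\,\sigma^{2n-1},\qquad
a_{i,n}=\int_0^1dy\,\Res_{z=0}\frac{K_i}{S^{2n}} .
\label{an}
\end{equation}
Thus ${\cal B}_i$ is the Borel transform of the weak field series
$\sum_n(2n-1)!\,a_{i,n}b^{2n}$. Equation~(\ref{borel}) states that {\it the
Borel sum of this series gives the exact tensor for every $b>0$, $t\geq0$
and $u<4m^2$}.

Writing $S=z[\phi-t(w/4-h/z)]$ turns the residue into a finite sum,
\begin{equation}
a_{i,n}=\sum_{l=0}^n\binom{2n+l-1}{l}\,t^l\int_0^1\frac{dy}{\phi^{2n+l}}\,
[z^{2n-1}]\,K_i\left(\frac w4-\frac hz\right)^l ,
\label{finite}
\end{equation}
where $[z^k]$ extracts the coefficient of $z^k$. These are the formal
coefficients of Ref.~\cite{Karbstein}. The first is
\begin{equation}
a_{i,1}=\int_0^1dy\left[\frac{c_i}{\phi^2}+\frac{t\,w^3}{24\phi^3}\right],
\qquad (c_0,c_1,c_2)=\left(-\frac{w^2}6,\ \frac w3,\
-\frac{w(4+w)}{12}\right).
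\end{equation}
Inserted in Eq.~(\ref{Pj}), it reproduces the parameter integral for the
${\cal O}(B^2)$ tensor of Ref.~\cite{Ayala}.

\subsection{Error of the truncated series}

In Eq.~(\ref{contour}) we insert, for $N\geq1$,
\begin{equation}
\frac\sigma{S^2-\sigma^2}=\sum_{n=1}^N\frac{\sigma^{2n-1}}{S^{2n}}
+\frac{\sigma^{2N+1}}{S^{2N}(S^2-\sigma^2)} .
\end{equation}
For real $\sigma$, one of the factors $|S\pm\sigma|$ is at least $|S|$, and
the other is at least $M\theta$. With $R'=R\tan(\theta/4)$,
Eq.~(\ref{onGamma}) gives $\int dx\,|S|^{-2N-1}\leq3/(MR'^{2N})$ on each
line. Hence, for all $\sigma>0$,
\begin{equation}
\bigg|{\cal B}_i(\sigma)-\sum_{n=1}^Na_{i,n}\sigma^{2n-1}\bigg|
\leq\frac{12}{\pi\theta\sin^3\theta}\,
\frac{\sigma^{2N+1}}{\bar M^2R'^{2N}} .
\end{equation}
We choose $\cos(\theta/2)=1/(2N+1)$. Then $(R/R')^{2N}=(1+1/N)^N<e$,
$\theta>2.4$ and $\sin\theta>1.8/(2N+1)$. Since
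$12e<\pi\cdot2.4\cdot1.8^3$, integration over $\sigma$ gives our main
estimate,
\begin{equation}
\boxed{\;\bigg|\chi_i-\chi_{\rm vac}
-\kappa\sum_{n=1}^N(2n-1)!\,a_{i,n}\,b^{2n}\bigg|
\leq\kappa\,(2N+1)^3\,(2N+1)!\left(\frac b{\bar M}\right)^2
\left(\frac bR\right)^{2N}\;}
\label{bound}
\end{equation}
for all $N\geq1$, $b>0$, $t\geq0$ and $u<4m^2$.

The case $N=1$ bounds the error of the approximation of Ref.~\cite{Ayala}.
For $b\ll R$, stopping at $2N\simeq R/b$ leaves an error of order at most
$\kappa(R/\bar M)^2(R/b)^{5/2}e^{-R/b}$.

The restriction $u<4m^2$ is necessary. The exact tensor diverges at the
Landau thresholds $\sqrt u=\sqrt{m^2+2lb}+\sqrt{m^2+2l'b}$, with $l,l'$
non-negative integers~\cite{Shabad,BK}. At fixed $u>4m^2$, these thresholds
are met along a sequence $b\to0$.

\subsection{Large order behavior}

We now take $t>0$ and show that $R$ is optimal. The integrals along the two
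lines of $\Gamma_\theta$ are complex conjugates, so
\begin{equation}
a_{i,n}=-\frac1\pi\Ima\int_0^1dy
\int_{-\infty+i\theta}^{\infty+i\theta}dz\,\frac{K_i}{S^{2n}} .
\label{upper}
\end{equation}
By Eq.~(\ref{onGamma}) with $\theta$ close to $\pi$, any range of $y$ on
which $\inf R_\nu>R$ contributes exponentially less than $R^{-2n}$. There
are two cases.

{\it Case $|S_*|<\pi m^2$.} Here $u>0$, because $|S_*|>\pi M_0$. By
Eq.~(\ref{tangent}), this case includes all momenta with $p^2\geq0$.

Only $|\nu|\leq1/2$ matters. In that range the pole of $S$ at $i\pi$ makes
$K_iS^{-2n}$ regular there for $n\geq2$, and we may set $\theta=\pi$. The
halves $x>0$ and $x<0$ contribute equally, and $|dy|=|d\nu|/2$. Up to
exponentially smaller terms,
\begin{equation}
a_{i,n}=-\frac1\pi\Ima\int_{-1/2}^{1/2}d\nu\int_0^\infty dx\,
\frac{K_i}{S^{2n}}\bigg|_{z=x+i\pi}.
\end{equation}
On this domain $K_iS^{-4}$ is absolutely integrable, and $|S|\to\infty$ as
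$x\to0$ or $x\to\infty$. At $\nu=0$ we have
$S=i\pi M_0+M_0x+\frac t2\coth\frac x2$, whose modulus is least at $x=X$.
Together with Eq.~(\ref{key}), this shows that $(x,\nu)=(X,0)$ is the unique
global minimum of $|S|$. At that point $S_x=S_\nu=S_{x\nu}=0$, while
\begin{equation}
S_{xx}=M_0\coth\frac X2,\qquad
S_{\nu\nu}=\frac{z_*}2\left(u+\frac{t\,z_*}{\sinh X}\right),\qquad
{\cal H}\equiv S_{xx}S_{\nu\nu}
=M_0z_*\left(M_0z_*+\frac u2\coth\frac X2\right).
\end{equation}
Clearly $\Rea(S_{xx}/S_*)>0$. Equation~(\ref{key}) implies
$\Rea(S_{\nu\nu}/S_*)>0$. Laplace's method therefore applies, with Gaussian
factor $\pi S_*/(n\sqrt{\cal H})$ and the principal square root. The result
is
\begin{gather}
a_{i,n}=-\frac{K_i^*}n\,\Ima\frac{S_*^{1-2n}}{\sqrt{\cal H}}
+o\!\left(\frac{|S_*|^{-2n}}n\right),
\label{largeA}\\
(K_0^*,K_1^*,K_2^*)=\left(-\frac1{\sinh X},\ \coth X,\
\frac{2\coth(X/2)}{\sinh^2X}\right).\nonumber
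\end{gather}

{\it Case $|S_*|>\pi m^2$.} Equation~(\ref{tangent}) now implies $p^2<0$,
and the end points $y=0,1$ dominate. Let $\xi=-p^2/m^2$ and
$\Delta=\sqrt{\xi^2+4t/m^2}$. In Appendix~\ref{ApB} we find
\begin{equation}
a_{i,n}=\frac{(-1)^n}{n\,(\pi m^2)^{2n}}\,[L_i+o(1)],\qquad
L_0=\frac8{\Delta(\Delta+\xi)},\quad L_1=0,\quad
L_2=2L_0\left(1+\frac2{\Delta+\xi}\right).
\label{largeB}
\end{equation}

The leading terms do not cancel in Eq.~(\ref{Pj}). In the first case
$K_0^*<0<K_1^*,K_2^*$ and $u>0$. Moreover $0<\arg S_*<\pi/2$, so the
oscillating factor cannot be small for two consecutive values of $n$. In the
second case $L_2>L_0>0$ and $t>u$. If $P_j^{(n)}$ denotes the coefficient of
$b^{2n}$ in $P_j$, we conclude that
\begin{equation}
\limsup_{n\to\infty}\bigg|\frac{P_j^{(n)}}{(2n-1)!}\bigg|^{1/2n}=\frac1R
\qquad(t>0,\ |S_*|\neq\pi m^2).
\label{radius}
\end{equation}
This holds for all three modes, except that $P_0$ vanishes identically at
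$p^2=0$. Thus {\it the series diverges for every $b>0$, and
Eq.~(\ref{bound}) becomes false if $R$ is replaced by any larger number}.

In particular, $b\ll m^2$ does not guarantee that $b/R$ is small. Indeed
$|S_*|\to t/2$ as $u\to4m^2$, and this can be far below $m^2$.

\section{Gluon dispersion relation and polarizations}\label{secIV}

\subsection{Absence of massive solutions}

The poles of the propagator dressed with the quark loop are the zeros of
$D_j=p^2-P_j$, that is, of
\begin{equation}
D_0=p^2(1+\chi_0),\qquad D_\parallel=u(1+\chi_1)-t(1+\chi_0),\qquad
D_\perp=u(1+\chi_0)-t(1+\chi_2).
\label{D}
\end{equation}
We study them without expanding in $b$, for $0\leq u<u_j$. The thresholds
are $u_\parallel=4m^2$ and $u_0=u_\perp=(m+\sqrt{m^2+2b})^2$~\cite{Shabad}.

These values can be read off Eq.~(\ref{chi}). At large $z$, $h$ is bounded,
$K_1\simeq w$, $K_0\simeq2ye^{-2z_1}+2(1-y)e^{-2z_2}$ and
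$K_2={\cal O}(e^{-2z})$. Hence $\chi_1$, $\chi_0$ and $\chi_2$ converge for
$u$ below $u_\parallel$, $u_\perp$ and $4(m^2+2b)$, respectively. At the
first two of these values, the decay rate in $z$ has a double zero at an
interior value of $y$, and the corresponding integral diverges. Therefore
\begin{equation}
D_j\to+\infty\quad\text{as}\quad u\to u_j,\qquad j=\,\parallel,\perp .
\label{diverge}
\end{equation}

To stay away from the Landau pole of the quark loop, we assume
\begin{equation}
\kappa\left[2+\frac23\ln\left(1+\frac{12b+t}{4m^2}\right)\right]<1 .
\label{Landau}
\end{equation}
For the value $g^2/4\pi=0.3$ used in Ref.~\cite{Ayala}, this holds whenever
$12b+t<10^{25}m^2$.

Let $f(x)=\sinh x/x$. For $z>0$ we have
$K_0=wz[f(2z_1)+f(2z_2)]/(2\sinh^2z)$ and $1<f(2z_{1,2})<f(2z)$. We also
have $wz^2/(4\sinh z)<h<wz/4$. These relations give
\begin{equation}
K_1>K_0>\frac{wz}{\sinh^2z}>K_2>\frac{wz^2}{\sinh^3z}>\frac wz\,e^{-3z}.
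\end{equation}
Since $\chi_2$ increases with $u$, Frullani's integral and
Eq.~(\ref{Landau}) yield
\begin{equation}
1+\chi_1>1+\chi_0>1+\chi_2\geq
1-\frac{2\kappa}3\ln\left(1+\frac{12b+t}{4m^2}\right)>2\kappa
\label{order}
\end{equation}
for $u\geq0$, wherever the integrals converge. Thus $D_0$ vanishes only at
$p^2=0$, and at $t=0$ all three $D_j$ vanish only at $u=0$. {\it No mode has
a massive solution below its threshold.}

The truncated series behaves differently. At $t=0$,
$a_{i,n}=\int_0^1dy\,M^{-2n}[z^{2n-1}]K_i$. As $u\to4m^2$ this grows like
$M_0^{1/2-2n}$, with the sign of $[z^{2n-1}]K_i$ at $y=1/2$. There
$K_0=1/\sinh z$ and $K_1=\coth z$, whose coefficients have signs $(-1)^n$
and $(-1)^{n+1}$. The highest retained order dominates, and
$\chi_{\rm vac}$ stays bounded. At order $B^{2N}$, therefore,
$1+\chi_0\to-\infty$ for odd $N$, and $1+\chi_1\to-\infty$ for even $N$. For
small $b$ both are positive at $u=0$.

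Hence {\it a spurious massive solution occurs at every order}. It appears in
the modes $0$ and $\perp$ for odd $N$, and in the mode $\parallel$ for even
$N$. The case $N=1$ is the one observed in Ref.~\cite{Ayala}.

\subsection{Uniqueness and monotonicity of the branches}

For $t>0$ and $j=\,\parallel,\perp$, we write $D_j=\sum_kd_k(t)u^k$. This
series converges for $0\leq u<u_j$, by monotone convergence in each
$\chi_i$. Let $(K,\tilde K)=(K_1,K_0)$ for the mode $\parallel$ and
$(K_0,K_2)$ for the mode $\perp$. With $\ell=z_1z_2/z$ and $\mu=m^2/b$,
\begin{equation}
d_k=\frac\kappa{k!\,b^{k-1}}\int\frac{dz_1dz_2}z
\left[k\ell^{k-1}K-\frac tb\,\ell^k\tilde K\right]e^{-\mu z-th/b},
\qquad k\geq2 .
\label{dk}
\end{equation}
The integrand has no definite sign, but an integration by parts gives it
one. Let $\partial_{1,2}$ denote derivatives with respect to $z_{1,2}$.
Since $\partial_1h=\sinh^2z_2/\sinh^2z$, we have $\tilde K/z=V\cdot\nabla h$,
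where
\begin{equation}
V_1^\parallel=\frac{2z_1\coth z_2}{z^2},\qquad
V_1^\perp=\frac{2\sinh z_1}{z\sinh z\sinh z_2},
\end{equation}
and $V_2$ follows from $z_1\leftrightarrow z_2$. There is no boundary term,
because the normal component of $V$ vanishes on each axis and
$\ell^kV={\cal O}(z^{k-2})$ at the origin. Thus
\begin{gather}
d_k=\frac\kappa{k!\,b^{k-1}}\int dz_1dz_2\,W_k\,e^{-\mu z-th/b},
\label{dkW}\\
W_k=k\ell^{k-1}\left(\frac Kz-V\cdot\nabla\ell\right)
+\ell^k\left[\mu(V_1+V_2)-\nabla\cdot V\right].\nonumber
\end{gather}

We claim that $W_k>0$. Let $f_a=f(z_a)$ and $g_a=z_a\coth z_a$, both
increasing in $z_a$. For the mode $\parallel$,
\begin{equation}
\frac Kz-V\cdot\nabla\ell=\frac{2z_1z_2}{z^4}(2z\coth z-g_1-g_2)>0,\qquad
\nabla\cdot V=\frac2{z^3}(z_2-z_1)(\coth z_2-\coth z_1)\leq0 .
\end{equation}
For the mode $\perp$, using $\sinh z=f_1f_2(z_1g_2+z_2g_1)$,
\begin{align}
\frac Kz-V\cdot\nabla\ell&=\frac{2z_1z_2(f_1^2+f_2^2)}{z^2\sinh^2z}
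\left[\frac{f_1^2g_1+f_2^2g_2}{f_1^2+f_2^2}
-\frac{z_2g_1+z_1g_2}z\right]\geq0,\nonumber\\
\nabla\cdot V&=\frac4{z\sinh^2z}-\frac2{z^2\sinh z}
\left(\frac{\sinh z_1}{\sinh z_2}+\frac{\sinh z_2}{\sinh z_1}\right)\leq0 .
\end{align}
The square bracket is non-negative because its first average favors the
larger $g_a$, and its second the smaller. This proves the claim. Hence, for
$k\geq2$, $d_k$ is positive and decreases with $t$.

For $k=1$ we apply the same steps to $d_1(t)-d_1(0)$. This gives
Eq.~(\ref{dkW}) with $e^{-th/b}$ replaced by $e^{-th/b}-1$, a factor that
removes the boundary term at the origin. So $d_1$ also decreases with $t$.

Finally, $d_0=-t(1+\tilde\chi)<0$, where $\tilde\chi$ is $\chi_0$ or
$\chi_2$ at $u=0$. From
$K_0=2y\coth z_2\,\partial_1h+2(1-y)\coth z_1\,\partial_2h$ and
$h\coth z_{1,2}<1$, we get $h\tilde K\leq2\partial_zh$ at fixed $y$.
Therefore
\begin{equation}
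-t\,\partial_t\tilde\chi\leq2\kappa\int_0^1dy\int_0^\infty dz\,
\frac tb\,\partial_zh\,e^{-th/b}\leq2\kappa ,
\end{equation}
and Eq.~(\ref{order}) gives $\partial_td_0<0$.

We have shown that $D_j$ is negative at $u=0$, strictly convex in $u$ and
strictly decreasing in $t$. With Eq.~(\ref{diverge}), this proves that {\it
under condition~(\ref{Landau}), each of the modes $\parallel$ and $\perp$
has exactly one solution}
\begin{equation}
p_0^2=p_3^2+F_j(p_\perp^2)
\end{equation}
{\it in $0\leq u<u_j$. The zero is simple, and $F_j$ is strictly
increasing.}

Equations~(\ref{D}) and~(\ref{order}) also give $0<F_j(t)<t$ for $t>0$.
Propagation on the light cone, as reported in Ref.~\cite{Ayala}, is thus
only approximate for these modes unless $t=0$. This agrees with the known
birefringence~\cite{Adler}.

\subsection{Polarization strength for real gluons}

For $u=t=4m^2r^2$ with $0<r<1$, Eq.~(\ref{R}) becomes
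\begin{equation}
S_*=m^2\left[2r+(1-r^2)\left(\ln\frac{1+r}{1-r}+i\pi\right)\right],\qquad
R=|S_*| .
\end{equation}
By concavity and Eq.~(\ref{tangent}), $R$ decreases strictly from $\pi m^2$
to $2m^2$ as $r$ goes from $0$ to $1$. Here ${\cal H}=M_0z_*S_*$, and
Eq.~(\ref{largeA}) gives
\begin{equation}
\begin{pmatrix}P_\parallel^{(n)}\\ P_\perp^{(n)}\end{pmatrix}
=\frac{\kappa t\,(2n-1)!}{n\,r}
\left[\begin{pmatrix}1\\ (r^2-1)/2r^2\end{pmatrix}
\Ima\frac{S_*^{1/2-2n}}{\sqrt{M_0z_*}}+o(R^{-2n})\right].
\label{onshell}
\end{equation}
The strict alternation of signs familiar from the Heisenberg--Euler series
is replaced by an oscillation in $n$ with period $\pi/\arg S_*>2$.

Equation~(\ref{onshell}) admits an independent check. For $r>1$, Baier and
Katkov~\cite{BK} obtained the pair creation rate from the same saddle point,
which is then real. Their exponent is
$-(m^2/b)[2r-(r^2-1)\ln\frac{r+1}{r-1}]$, and the ratio of their two
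polarized rates is $(r^2-1)/2r^2$. These are the analytic continuations of
$-S_*/b$ and of the ratio in Eq.~(\ref{onshell}).

\section{Summary and conclusions}\label{concl}

We have shown that, everywhere below the pair threshold, the weak field
series determines the one-loop polarization tensor exactly by Borel
summation. The error at each order obeys the explicit
bound~(\ref{bound}), whose scale $R$ is optimal. For time-like and
light-like momenta, this scale is set by the continuation of the pair
creation exponent. For sufficiently space-like momenta, it takes the
Heisenberg--Euler value $\pi m^2$. We have not derived the large order
behavior on the curve $|S_*|=\pi m^2$ that separates these regimes, although
the bound holds there too.

We have also proved that the exact one-loop dispersion equations have no
massive solution below threshold, and that the two propagating branches are
unique and strictly increasing. Under condition~(\ref{Landau}), this
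establishes at one loop the monotonicity assumed in Ref.~\cite{Villalba}.
The spurious solution of Ref.~\cite{Ayala} is removed by summing the series,
but by no finite number of further terms. Finite temperature and density,
and the effect of gluon loops on the dispersion curves, are outside the
scope of these results.

\appendix

\section{Derivation of Eqs.~(\ref{key}) and~(\ref{tangent})}\label{ApA}

The case $t=0$ is immediate. For $t>0$, $S$ has a pole at $i\pi$, and by
symmetry it is enough to take $z=x+i\pi$ with $x>0$. Define
\begin{equation}
Q(\tau)=\min_{x>0}\left(x+\frac\tau2\coth\frac x2\right)^2,\qquad
\varrho(\tau)=\sqrt{\pi^2+Q(\tau)} .
\end{equation}
The minimum lies at the point $X$ where $\sinh^2(X/2)=v\equiv\tau/4$. Hence
$|S_*|=M_0\varrho(t/M_0)$, and
\begin{equation}
\sqrt Q=X+\sinh X=4\sqrt v\,\varphi(v),\qquad
\varphi(v)=\int_0^1d\eta\,\sqrt{1+v\eta^2}.
\end{equation}
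The Cauchy--Schwarz inequality gives $\varphi^2\leq1+v/3$, that is,
\begin{equation}
Q\leq4\tau+\tau^2/3 .
\label{Qup}
\end{equation}

\subsection{Concavity}

Let $a=\pi^2/16$. From $d\sqrt Q/d\tau=\frac12\coth\frac X2$ we find
\begin{equation}
G\equiv\frac1{(2\varrho')^2}=\frac{v+a/\varphi^2}{1+v}.
\end{equation}
Let $J=\int_0^1d\eta\,(1-\eta^2)/\sqrt{1+v\eta^2}$. Then
$2(1+v)\varphi'=\varphi-J$, and Cauchy--Schwarz gives
$J\varphi\geq(\int_0^1d\eta\sqrt{1-\eta^2})^2=a$. Therefore
\begin{equation}
\frac{dG}{dv}=1-\frac{2a}{\varphi^2}+\frac{aJ}{\varphi^3}
\geq\left(1-\frac a{\varphi^2}\right)^2>0 .
\end{equation}
So $\varrho$ is concave, and so is $M_0\varrho(t/M_0)$ as a function of
$(M_0,t)$. Since $\varrho(0)=\pi$ and $\varrho'(0)=2/\pi$,
Eq.~(\ref{tangent}) follows.

\subsection{Two estimates on the edge of the strip}

Put
\begin{gather}
H=\frac{h(x+i\pi)}w,\qquad c=\cos\frac{\pi\nu}2,\qquad
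\lambda=\frac{c^2}w,\qquad \gamma=\frac{\pi\nu\sin\pi\nu}w,\nonumber\\
s=\sinh^2\frac x2,\qquad A=\frac{\cosh x-\cosh\nu x}{2w}.
\end{gather}
Euler's product gives $c/w=\prod_{k\geq1}[1-\nu^2/(2k+1)^2]$. This lies
between $1-\nu^2/4$ and $1$, because $\pi^2/8-1<1/4$. Similarly,
$\gamma=\pi^2\nu^2\prod_{k\geq2}(1-\nu^2/k^2)
\geq\frac23\pi^2\nu^2(1-\nu^2/4)$. Consequently
\begin{equation}
1-\frac{\nu^2}2\leq\frac\lambda w\leq1,\qquad
1-\lambda\leq\frac{\nu^2(3-\nu^2)}2\leq\frac{3\nu^2}2,\qquad
\gamma\geq4(1-\lambda).
\label{elem1}
\end{equation}
Comparing Taylor coefficients in $x$, we also have
\begin{equation}
A\geq s+\nu^2\left(s-\frac{x^2}4\right),\qquad
\cosh x\cosh\nu x-1\geq2(1+\nu^2)s .
\label{elem2}
\end{equation}
The two estimates we need are
\begin{align}
2\Rea(\bar zH)&\geq x\coth\frac x2+2(1-\lambda),\label{estA}\\
|H|^2&\geq\frac14+\frac{1-\lambda}{12}+\frac{\lambda^2}{4s}.\label{estB}
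\end{align}

For the first, Eq.~(\ref{edge}) gives
\begin{equation}
2\Rea(\bar zH)=\frac x{\sinh x}
\left[2A+2\lambda\cosh\nu x+\gamma\,\frac{\sinh\nu x}{\nu x}\right].
\end{equation}
Since $\coth(x/2)=(2+2s)/\sinh x$, it suffices to show that
\begin{equation}
\gamma-2(1-\lambda)+\nu^2\left(\lambda+\frac\gamma6\right)x^2
+2\nu^2\left(s-\frac{x^2}4\right)\geq2(1-\lambda)\frac{\sinh x}x .
\end{equation}
This holds order by order in $x$, by Eq.~(\ref{elem1}). At order $x^0$ it is
$\gamma\geq4(1-\lambda)$. At order $x^2$ it follows from
$\nu^2(\lambda+\gamma/6)\geq2\nu^2/3\geq(1-\lambda)/3$. At order $x^{2k}$,
$k\geq2$, it is $(2k+1)\nu^2\geq2(1-\lambda)$.

For the second estimate, the first form of $h$ in Eq.~(\ref{h}) gives
\begin{equation}
|H|^2\sinh^2x=\frac{[\sinh^2yx+c^2][\sinh^2(1-y)x+c^2]}{w^2}
=A^2+\frac\lambda w(\cosh x\cosh\nu x-1)+\lambda^2 .
\end{equation}
We multiply the difference of the two sides of Eq.~(\ref{estB}) by
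$\sinh^2x/s=4(1+s)$. By Eqs.~(\ref{elem1}) and~(\ref{elem2}), the result is
at least
\begin{align}
&s+2\nu^2\left(s-\frac{x^2}4\right)+(2-\nu^2)(1+\nu^2)
-\left(1+\frac{\nu^2}2\right)(1+s)-w^2\nonumber\\
&\qquad=\nu^2\left(\frac{3s}2-\frac{x^2}2+\frac52-2\nu^2\right)
\geq\nu^2\left(\frac12-\frac{x^2}8+\frac{x^4}{32}\right)\geq0,
\end{align}
where we used $s\geq x^2/4+x^4/48$.

\subsection{Completion of the proof}

Let $x'=x/\sqrt\lambda\geq x$. The function
$(x\coth\frac x2-2)/x^2=\sum_{k\geq1}4/(x^2+4\pi^2k^2)$ decreases with $x$,
and $\sinh(x'/2)\geq\sinh(x/2)/\sqrt\lambda$. Equations~(\ref{estA})
and~(\ref{estB}) therefore imply
\begin{equation}
2\Rea(\bar zH)\geq\lambda x'\coth\frac{x'}2+4(1-\lambda),\qquad
|H|^2\geq\frac\lambda4\coth^2\frac{x'}2+\frac{1-\lambda}3 .
\end{equation}
With Eq.~(\ref{Qup}), we obtain for every $\tau>0$
\begin{equation}
|z+\tau H|^2-\pi^2\geq\lambda\left(x'+\frac\tau2\coth\frac{x'}2\right)^2
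+(1-\lambda)\left(4\tau+\frac{\tau^2}3\right)\geq Q(\tau).
\end{equation}
Now $S=M(z+\tau H)$ with $\tau=wt/M$, and $M=\nu^2m^2+wM_0$. By concavity,
\begin{equation}
|S|\geq M\varrho(wt/M)\geq\nu^2m^2\varrho(0)+wM_0\,\varrho(t/M_0),
\end{equation}
which is Eq.~(\ref{key}).

\section{Derivation of Eq.~(\ref{largeB})}\label{ApB}

Let $|S_*|>\pi m^2$, so that $\xi>0$. By the symmetry
$y\leftrightarrow1-y$, we keep twice the range $0<y<y_0$ in
Eq.~(\ref{upper}), with $y_0$ small and fixed. We write
\begin{equation}
z=i\pi+\zeta,\qquad \beta=\frac{2\sqrt t}m,\qquad
\zeta_0=\frac{\pi\beta y}2 .
\end{equation}
We move the contour to the real $\zeta$ axis, passing below the origin on
the semicircle $|\zeta|=\zeta_0$. No singularity is crossed. For
$|\zeta|\geq1$, Eq.~(\ref{ReIm}) gives $|S|\geq M\sqrt{\pi^2+\zeta^2}$.
Since $M$ is close to $m^2$, this part is exponentially smaller than
$(\pi m^2)^{-2n}$.

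For $\zeta_0\leq|\zeta|\leq1$ we use
$h=\sinh z_1\cosh z_1-\sinh^2z_1\coth\zeta$ and set $\zeta=\zeta_0\omega$.
Uniformly on this part of the contour,
\begin{gather}
\frac S{i\pi m^2}=1+\xi y-\frac{i\beta y}2\left(\omega+\frac1\omega\right)
+{\cal O}(y\zeta),\label{Sscal}\\
K_i\,d\zeta=[k_i(\omega)+{\cal O}(\zeta)]\,\frac{d\omega}{\omega^2},\qquad
(k_0,k_1,k_2)=\left(\frac{4i}\beta,\ 0,\
\frac{8i}\beta+\frac{16}{\beta^2\omega}\right).
\end{gather}
There is a constant $C>0$ such that $|S|\geq\pi m^2e^{Cy}$ on the contour.
On the straight parts this follows from Eq.~(\ref{key}). On the semicircle
it follows from Eq.~(\ref{Sscal}), because $\omega+1/\omega$ is real there.

After the substitution $y=\eta/2n$, the integrand multiplied by
$(\pi m^2)^{2n}$ is thus bounded by a constant times
$e^{-C\eta}|\omega|^{-2}$. Dominated convergence gives
\begin{equation}
L_i=\lim_{n\to\infty}n\,(i\pi m^2)^{2n}a_{i,n}
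=-\frac1\pi\Ima\int_0^\infty d\eta\,e^{-\xi\eta}
\int\frac{d\omega}{\omega^2}\,k_i(\omega)\,
e^{i\beta\eta(\omega+1/\omega)/2}.
\end{equation}
We close the $\omega$ contour in the upper half plane and use
\begin{equation}
\oint\frac{d\omega}{\omega^{l+1}}\,e^{i\beta\eta(\omega+1/\omega)/2}
=2\pi\,i^{\,l+1}J_l(\beta\eta),\qquad
\int_0^\infty d\eta\,e^{-\xi\eta}J_l(\beta\eta)
=\frac{\beta^l}{\Delta(\Delta+\xi)^l},
\end{equation}
where $J_l$ is the Bessel function and $\Delta^2=\xi^2+\beta^2$. For
$i=0,1,2$, the factors multiplying $e^{-\xi\eta}$ in $L_i$ become
$8J_1/\beta$, $0$ and $16J_1/\beta+32J_2/\beta^2$. Integrating over $\eta$
gives Eq.~(\ref{largeB}).

\end{document}
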